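\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.65in, textwidth=6.8in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=magenta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\numberwithin{equation}{section}

\begin{document}
\title[Integers omitted by Ramanujan's tau-function]{Ramanujan's tau-function omits a positive proportion of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lehmer's Conjecture, Ramanujan's tau-function, sieve methods}

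\begin{abstract}
Variants of Lehmer's Conjecture ask which integers fail to be values of Ramanujan's tau-function. We prove unconditionally that a positive proportion of the odd integers, and a positive proportion of the even integers, are not values. We also prove that at least $79/80$ of the numbers $\pm\ell$, with $\ell$ prime, are not values. The main new ingredient is a power-saving bound for the number of integers of the form $\tau(p^4)$. It comes from a sieve by primes modulo which the fundamental unit of $\Q(\sqrt5)$ has a short common period.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Ramanujan's tau-function is defined by the expansion of the weight 12 cusp form
\begin{equation}
\Delta(z)=\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=q-24q^2+252q^3-1472q^4+\cdots,
\end{equation}
where $q:=e^{2\pi i z}$. Writing $\sigma_\nu(n):=\sum_{d\mid n}d^\nu$, one has the classical congruences (see \cite{SwD})
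\begin{equation}\label{Congruences}
\tau(n)\equiv\begin{cases} n^2\sigma_1(n)\pmod 3,\\
n\sigma_9(n)\pmod{25},\\
n\sigma_3(n)\pmod 7,\\
\sigma_{11}(n)\pmod{691}.
\end{cases}
\end{equation}
Lehmer \cite{Lehmer} conjectured that $0$ is not a value of $\tau$. More generally, we say that an integer $\alpha$ is \emph{omitted} if $\tau(n)\neq\alpha$ for every $n>1$.

Murty, Murty and Shorey \cite{MMS} showed that each odd integer is attained only finitely often. Balakrishnan, Craig and Ono \cite{BCO} proved that
\begin{equation}\label{BCOlist}
\pm1,\ \pm3,\ \pm5,\ \pm7,\ \pm691
\end{equation}
are omitted, and their list has since grown. It now contains the odd $\alpha$ with $|\alpha|<100$ (see \cite{BCOT,DJ,HM}), the numbers $\pm\ell^m$ for odd primes $\ell<100$ (Bennett, Gherga, Patel and Siksek \cite{BGPS}), and certain even numbers (Balakrishnan, Ono and Tsai \cite{BOT}). Lin and Ma \cite{LM} added the numbers $\pm\ell$ for odd primes $\ell<1000$, with the possible exceptions of $461$ and $-599$.

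These lists are very thin. The strongest quantitative result that we know is due to Xiong \cite{Xiong}. He proved that the prime values of $\tau$ have density at most $2/11$ among the primes, so that $\gg X/\log X$ integers in $[-X,X]$ are omitted. Angdinata et al.\ \cite{ABC} showed that the $abc$ Conjecture implies that almost all primes are omitted. Here we prove the following unconditional theorem.

\begin{thm}\label{Main}
There is a constant $c>0$ such that, for all large $X$, at least $cX$ odd integers and at least $cX$ even integers in $[-X,X]$ are not values of $\tau$.
\end{thm}

\begin{remark}
No arithmetic progression is omitted in its entirety. Indeed, for every $N$ the Chebotarev Density Theorem gives primes $p$ with $p\equiv1$ and $\tau(p)\equiv2\pmod N$, and then $\tau(p^{a-1})\equiv a\pmod N$ for every $a\geq1$.
\end{remark}

Theorem~\ref{Main} follows from a more precise statement. We call an integer $\alpha$ \emph{obstructed} if
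\begin{equation}\label{Obstructed}
\alpha\equiv5\pmod 6,\qquad\text{or}\qquad \alpha\equiv10\pmod{12},\qquad\text{or}\qquad \alpha\text{ is odd and }\leg{\alpha}{23}=-1.
\end{equation}

\begin{thm}\label{Rough}
Let $\eps>0$. Uniformly for $X\geq1$ and $z\geq2$, the number of obstructed values of $\tau$ in $[-X,X]$ that have no odd prime factor $\leq z$ is $O_\eps(Xz^{-1/5+\eps})$.
\end{thm}

Thus, as $z\to\infty$, at least $3/4-o(1)$ of the integers without prime factors $\leq z$ are omitted. For the primes themselves we can say more.

\begin{thm}\label{Primes}
Let $V(X)$ be the set of values $\alpha$ of $\tau$ for which $|\alpha|\leq X$ is an odd prime. The following are true.
\begin{enumerate}
\item All but $O_\eps(X^{4/5+\eps})$ elements of $V(X)$ have the form $\tau(p^2)$, with $p$ prime.
\item We have $\#V(X)\leq\left(\frac1{80}+o(1)\right)\cdot2\pi(X)$. In particular, for at least $39/40$ of the primes $\ell$, both $\ell$ and $-\ell$ are omitted.
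\item The numbers $461$ and $-599$ are omitted.
\end{enumerate}
\end{thm}

Combined with \cite{LM}, part (3) shows that $\tau(n)\neq\pm\ell$ for every odd prime $\ell<1000$. Apart from (3), these results rest on the sparseness of the set
\[
\cB:=\{\tau(p^m)\ :\ p\text{ prime},\ m\geq3\}\setminus\{0\}.
\]

\begin{thm}\label{Sparse}
For every $\eps>0$ we have $\#(\cB\cap[-X,X])=O_\eps(X^{4/5+\eps})$.
\end{thm}

\begin{remark}
One expects that almost all odd integers, and almost all primes, are omitted. We do not prove this. Theorem~\ref{Sparse} leaves $\tau(p^2)=\tau(p)^2-p^{11}$ as the only obstacle (see Section~\ref{Remaining}). Our proof also does not supply a numerical value for $c$.
\end{remark}

The proof of Theorem~\ref{Main} runs as follows. Congruences show that an obstructed integer is never $\tau(n)$ with $n$ cubefree, and so every obstructed value is a multiple of an element of $\cB$. Thanks to Theorem~\ref{Sparse} and the fact that $\pm1$ are omitted, a positive proportion of the obstructed integers are not such multiples.

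In Theorem~\ref{Sparse}, the exponents $m\neq4$ are handled by the theorems of Roth and Baker, much as in \cite{MMS,Xiong}. The difficulty lies in
\begin{equation}\label{Quartic}
\tau(p^4)=Q(\tau(p)^2,p^{11}),\qquad\text{where}\quad Q(U,V):=U^2-3UV+V^2.
\end{equation}
No useful bound for $p$ in terms of $|\tau(p^4)|$ is known. Xiong avoids this case by restricting to residue classes modulo $23$, and \cite{ABC} treats it with the $abc$ Conjecture. We do not bound $p$ at all. We write $(\tau(p)^2,p^{11})=M^jw$, where $M$ is an automorph of $Q$ and $w$ is a short vector. Then we sieve $w$ by many primes modulo which $M$ has a short common period, so that only a few classes of $j$ have to be considered. The choice of such primes is modelled on Poonen's heuristic for the Mordell--Weil sieve \cite{Poonen}, and their construction goes back to Erd\H{o}s \cite{Erdos} (see also \cite{APR}). The sieve inequality is a high-moment relative of Heath-Brown's square sieve \cite{HB}.

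\section{Nuts and bolts}

In this section we collect the facts about $\tau(n)$ that we need, we dispose of the exponents $m\neq4$, and we set up the sieve for $m=4$.

\subsection{Properties of $\tau(n)$}

The following theorem summarizes work of Mordell, Deligne and Wilton, together with the case $\pm1$ of (\ref{BCOlist}). Parts (1)--(4) can be found in \cite{BCO}, and part (5) in \cite{SwD}.

\begin{thm}\label{Basic}
Let $p$ be prime. The following are true.
\begin{enumerate}
\item The function $\tau$ is multiplicative, and $\tau(p^m)=\tau(p)\tau(p^{m-1})-p^{11}\tau(p^{m-2})$ for $m\geq2$. In particular, if $p\mid\tau(p)$, then $p^m\mid\tau(p^m)$.
\item The roots $\omega_p,\overline\omega_p$ of $T^2-\tau(p)T+p^{11}$ are complex conjugates, and
\[
\tau(p^m)=\frac{\omega_p^{m+1}-\overline\omega_p^{\,m+1}}{\omega_p-\overline\omega_p}.
\]
\item The integer $\tau(n)$ is odd if and only if $n$ is an odd square.
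\item If $n>1$, then $\tau(n)\neq\pm1$.
\item Modulo $23$, the pair $(\tau(p),p^{11})$ is one of $(0,-1)$, $(2,1)$, $(-1,1)$, $(1,0)$. The last case occurs only for $p=23$.
\end{enumerate}
\end{thm}

For odd $d$, the recurrence in (1) shows that in the four cases of (5) we have, respectively,
\begin{equation}\label{Mod23}
\tau(p^{d-1})\equiv1,\quad d,\quad\leg{d}{3},\quad1\pmod{23}.
\end{equation}

\begin{lem}\label{Cubefree}
If $\tau(n)$ is obstructed, then it is divisible by an element of $\cB$.
\end{lem}
\begin{proof}
Obstructed integers are non-zero. By multiplicativity, it is therefore enough to show that $\tau(n)$ is not obstructed when $n$ is cubefree. For every prime $p$, (\ref{Congruences}) and (\ref{Mod23}) give
\begin{equation}\label{SmallPowers}
\tau(p)\equiv0,2\pmod3,\qquad\tau(p^2)\equiv0,1\pmod3,\qquad\tau(p^2)\equiv0,1,3\pmod{23}.
\end{equation}
Suppose that $n$ is cubefree. If $\tau(n)$ is odd, then it is a product of numbers $\tau(p^2)$. Hence it is $0$ or $1$ modulo $3$, and it is a square modulo $23$ because $3\equiv7^2\pmod{23}$.

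If $\tau(n)\equiv2\pmod4$, then $n$ is odd, since $4$ divides both $\tau(2)$ and $\tau(4)$. By Theorem~\ref{Basic} (3), exactly one prime divides $n$ to the first power. Hence $\tau(n)\equiv0,2\pmod3$, and so $\tau(n)\not\equiv10\pmod{12}$.
\end{proof}

\begin{lem}\label{AtLeast3}
Every $\beta\in\cB$ satisfies $|\beta|\geq3$.
\end{lem}
\begin{proof}
Let $\beta=\tau(p^m)\neq0$, where $m\geq3$. If $p=2$, then $2^m\mid\beta$. If $p$ is odd and $m$ is even, then $\beta$ is odd and $\beta\neq\pm1$. Finally, if $m=2k-1$, then
\[
\beta=\tau(p^{k-1})\,(\omega_p^k+\overline\omega_p^{\,k}).
\]
The first factor is not $\pm1$, because $k\geq2$. The second is an even integer, because $\tau(p)$ is even.
\end{proof}

\subsection{Exponents other than $4$}

We use two standard results. Roth's Theorem \cite{Roth} asserts that if $\theta$ is a real algebraic number and $\delta>0$, then $|\theta-u/v|\gg_{\theta,\delta}v^{-2-\delta}$ for all fractions $u/v\neq\theta$ with $v\geq1$. The theorem of Baker and W\"ustholz \cite{BW}, applied to $N\log\gamma-2j\log(-1)$, gives an absolute constant $C$ for which
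\begin{equation}\label{Baker}
|\gamma^N-1|\geq\exp\bigl(-C(1+h(\gamma))\log N\bigr).
\end{equation}
Here $N\geq2$, the number $\gamma$ is algebraic of degree at most $2$ with $|\gamma|=1$ and $\gamma^N\neq1$, and $h$ is the absolute logarithmic height.

\begin{lem}\label{Growth}
There is an absolute constant $c_0>0$ such that $|\tau(p^m)|\geq c_0p^m$ whenever $p$ is prime, $m=3$ or $m\geq5$, and $\tau(p^m)\neq0$.
\end{lem}
\begin{proof}
Put $x:=p^{11}$ and $y:=\tau(p)$. The number $\gamma:=\omega_p/\overline\omega_p$ is a root of $xT^2-(y^2-2x)T+x$, and so $h(\gamma)\ll\log p$. Since $\tau(p^m)\neq0$, we have $\gamma^{m+1}\neq1$. By Theorem~\ref{Basic} (2) and (\ref{Baker}), there is an absolute constant $C'$ with
\[
|\tau(p^m)|\geq\tfrac12p^{11m/2}\,|\gamma^{m+1}-1|\geq\tfrac12p^{11m/2-C'\log(m+1)}.
\]
This exceeds $p^m$ once $m$ exceeds an absolute constant. Therefore, we may treat $m$ as fixed.

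Let $g:=\lfloor m/2\rfloor$. Then Theorem~\ref{Basic} (2) gives the factorization
\[
\tau(p^m)=y^{m-2g}\prod_{j=1}^{g}(y^2-\theta_jx),\qquad\text{where}\quad\theta_j:=4\cos^2\left(\frac{\pi j}{m+1}\right).
\]
The $\theta_j$ are distinct real algebraic numbers, and none of the factors vanishes. Suppose that $m\geq6$. All but at most one of the factors $y^2-\theta_jx$ have absolute value $\gg_mx$. By Roth's Theorem, the remaining one has absolute value $\gg_mx^{-1-1/11}$. Hence $|\tau(p^m)|\gg_mp^{11g-23}$, and $11g-23\geq2g+1\geq m$ because $g\geq3$.

It remains to consider
\[
\tau(p^3)=y(y^2-2x)\qquad\text{and}\qquad\tau(p^5)=y(y^2-x)(y^2-3x).
\]
All of these factors are non-zero integers. Either $|y|\geq\sqrt{x/2}$, or else both $|y^2-x|$ and $|y^2-2x|$ exceed $x/2$. In each case we find that $|\tau(p^m)|\geq\sqrt{x/2}\geq p^5$.
\end{proof}

\subsection{A sieve for the exponent $4$}

Our goal in this subsection is the following proposition. Note that it places no restriction on the size of $x$ and $y$.

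\begin{prop}\label{QuarticCount}
For every $\eps>0$, the number of integers in $[-X,X]$ of the form $Q(y^2,x^{11})$, with $x,y\in\Z$, is $O_\eps(X^{4/5+\eps})$.
\end{prop}

\subsubsection{Primes with a short common period}

\begin{lem}\label{Smooth}
Fix $0<\eta<1/10$. For all large $Y$ there is a set $\cL$ of primes $\ell\leq Y$, each satisfying $\ell\equiv1\pmod{110}$, and there is a positive integer $T$ that is divisible by $\ell-1$ for every $\ell\in\cL$, such that
\[
\#\cL\gg_\eta\frac{Y}{(\log Y)^2}\qquad\text{and}\qquad\log T\ll Y^{1/2+\eta}.
\]
\end{lem}
\begin{proof}
Put $R:=Y^{1/2-\eta}$ and $Z:=Y^{1/2+\eta}$. Let $\cL$ consist of the primes $\ell\leq Y$ for which $\ell\equiv1\pmod{110s}$ for some prime $s\in(R,2R]$. The Bombieri--Vinogradov Theorem \cite[Ch.~28]{Davenport} implies that
\[
\sum_{m\leq220R}\left|\pi(Y;m,1)-\frac{\operatorname{li}(Y)}{\varphi(m)}\right|\ll_\eta\frac{Y}{(\log Y)^3}.
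\]
The sum of $1/s$ over the primes $s\in(R,2R]$ is $\gg1/\log Y$. Therefore, we have
\[
\sum_{s}\pi(Y;110s,1)\gg_\eta\frac{Y}{(\log Y)^2}.
\]
Since $R^3>Y$, each $\ell$ is counted here at most twice. This gives the bound for $\#\cL$.

For $\ell\in\cL$, both $110s$ and $(\ell-1)/(110s)$ are at most $Z$ when $Y$ is large. Hence $\ell-1$ divides $T:=\operatorname{lcm}(1,2,\dots,\lfloor Z\rfloor)^2$, and $\log T\ll Z$ by Chebyshev's estimate.
\end{proof}

\subsubsection{A sieve inequality}

We write $\|\cdot\|$ for the maximum norm and $e(t):=e^{2\pi it}$. We count $0$ as a square and as an $11$th power. It is essential that the next bound does not depend on the matrix $A$.

\begin{lem}\label{Sieve}
Let $\cL$ be a set of $K$ primes $\ell\leq Y$, each satisfying $\ell\equiv1\pmod{22}$. Let $A\in\SL_2(\Z)$ and $N\geq1$. Let $\cA$ be the set of $w\in\Z^2$ with $\|w\|\leq N/2$ such that, modulo every $\ell\in\cL$, the first coordinate of $Aw$ is a square and the second is an $11$th power. Then for every integer $1\leq r\leq K$ we have
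\[
\#\cA\ll N^2\left(\frac{243r}{K}\right)^r+(36Y)^{2r},
\]
where the implied constant is absolute.
\end{lem}
\begin{proof}
For a function $G$ on $(\Z/m\Z)^k$, we put $\widehat G(h):=\sum_{w\bmod m}G(w)e(h\cdot w/m)$.

For $\ell\in\cL$ and $g\in\{2,11\}$, let $f_{\ell,g}$ be the indicator function of the $g$th powers in $\F_\ell$, minus its mean value. Then $|f_{\ell,g}|\leq1$ and $\widehat{f_{\ell,g}}(0)=0$. On the $g$th powers, $f_{\ell,g}$ equals $(1-1/g)(1-1/\ell)\geq1/3$. For $h\not\equiv0\pmod\ell$, the classical bound $(g-1)\sqrt\ell$ for Gauss sums gives
\[
\bigl|\widehat{f_{\ell,g}}(h)\bigr|=\Bigl|\frac1g\sum_{t\bmod\ell}e\left(\frac{ht^g}{\ell}\right)+1-\frac1g\Bigr|\leq2\sqrt\ell.
\]
Define $\Psi_\ell(w):=f_{\ell,2}(U)f_{\ell,11}(V)$, where $(U,V)$ are the coordinates of $Aw$. Since $A$ is invertible modulo $\ell$, we have
\begin{equation}\label{PsiFacts}
|\Psi_\ell|\leq1,\qquad\widehat{\Psi_\ell}(0)=0,\qquad|\widehat{\Psi_\ell}|\leq4\ell,\qquad\text{and}\qquad\Psi_\ell\geq\tfrac19\ \text{ on }\cA.
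\end{equation}

We use the weight
\[
W(t_1,t_2):=\prod_{i=1}^2\left(\frac{\sin\pi t_i}{\pi t_i}\right)^2,
\]
whose Fourier transform is $W^*(t_1,t_2):=\prod_{i=1}^2\max(0,1-|t_i|)$. It is non-negative, and it is at least $(2/\pi)^4$ when $\|t\|\leq1/2$. If $G$ is periodic modulo $m$, then Poisson summation gives
\begin{equation}\label{Poisson}
S(G):=\sum_{w\in\Z^2}W(w/N)G(w)=\frac{N^2}{m^2}\sum_{h\in\Z^2}\widehat G(h)\,W^*(Nh/m).
\end{equation}
In particular, $S(1)=N^2$. Moreover, at most $8(m/N)^2$ non-zero vectors $h$ satisfy $\|h\|<m/N$. Therefore,
\begin{equation}\label{MeanZero}
|S(G)|\leq8\max_h|\widehat G(h)|\qquad\text{whenever }\widehat G(0)=0.
\end{equation}

By positivity and (\ref{PsiFacts}), we have
\begin{equation}\label{Moment}
\left(\frac2\pi\right)^4\left(\frac K9\right)^{2r}\#\cA\ \leq\ S\Bigl(\Bigl(\sum_{\ell\in\cL}\Psi_\ell\Bigr)^{2r}\Bigr)=\sum_{\ell_1,\dots,\ell_{2r}\in\cL}S(\Psi_{\ell_1}\cdots\Psi_{\ell_{2r}}).
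\end{equation}
First consider the tuples in which no prime occurs exactly once. They involve at most $r$ distinct primes, and so there are at most $\binom Krr^{2r}\leq(3Kr)^r$ of them. Each contributes at most $S(1)=N^2$.

For any other tuple, let $G:=\Psi_{\ell_1}\cdots\Psi_{\ell_{2r}}$, and let $m$ be the product of the distinct $\ell_i$. By the Chinese Remainder Theorem, $\widehat G(h)$ is a product of Fourier coefficients modulo the primes $\ell\mid m$. A prime that occurs once contributes a factor of absolute value at most $4\ell$, and this factor vanishes when $h=0$. A prime that occurs at least twice contributes at most $\ell^2$. Hence $\widehat G(0)=0$ and $|\widehat G|\leq(4Y)^{2r}$, and so (\ref{MeanZero}) gives $|S(G)|\leq8(4Y)^{2r}$.

Consequently, the right-hand side of (\ref{Moment}) is at most $(3Kr)^rN^2+8K^{2r}(4Y)^{2r}$. The lemma follows.
\end{proof}

\subsubsection{Proof of Proposition~\ref{QuarticCount}}

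Let
\begin{equation}\label{Automorph}
\lambda:=\frac{3+\sqrt5}{2}\qquad\text{and}\qquad M:=\begin{pmatrix}3&-1\\1&0\end{pmatrix}.
\end{equation}
Then $Q=\xi\xi'$, where $\xi:=U-\lambda V$ and $\xi':=U-\lambda^{-1}V$. Replacing the column vector $(U,V)$ by $M(U,V)$ multiplies $\xi$ by $\lambda^{-1}$ and $\xi'$ by $\lambda$. In particular, $M$ preserves $Q$.

Suppose that $\alpha=Q(y^2,x^{11})$ and $0<|\alpha|\leq X$. We may choose $j\in\Z$ so that $\lambda^{-1}\leq|\xi/\xi'|\leq\lambda$ at the vector $w:=M^{-j}(y^2,x^{11})$. At $w$ we then have $|\xi|,|\xi'|\leq\sqrt{\lambda X}$. The coordinates of $w$ are $(\lambda\xi'-\lambda^{-1}\xi)/\sqrt5$ and $(\xi'-\xi)/\sqrt5$. Therefore,
\begin{equation}\label{Reduced}
\alpha=Q(w),\qquad\|w\|\leq3\sqrt X,\qquad M^jw=(y^2,x^{11}).
\end{equation}

Fix $0<\eta<1/10$, let $X$ be large, and put
\[
N:=6\sqrt X,\qquad Y:=(\log X)^{2-4\eta},\qquad r:=\left\lfloor\frac{\log X}{5\log\log X}\right\rfloor.
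\]
Take $\cL$ and $T$ from Lemma~\ref{Smooth}. Then $K:=\#\cL\geq(\log X)^{2-5\eta}\geq r$. We also have $\log T\ll(\log X)^{1-4\eta^2}$, and so $T\leq X^\eta$.

Every $\ell\in\cL$ is $1$ modulo $5$, and so $M$ has two distinct non-zero eigenvalues in $\F_\ell$. Since $\ell-1$ divides $T$, it follows that $M^T\equiv I\pmod\ell$. Let $j_0\in[0,T)$ be the residue of $j$ modulo $T$. By (\ref{Reduced}), the vector $w$ belongs to the set $\cA$ of Lemma~\ref{Sieve} for the matrix $A=M^{j_0}$. For large $X$ we have
\[
\left(\frac{243r}{K}\right)^r\leq(\log X)^{-(1-5\eta)r}\leq X^{-1/5+\eta}\log X\qquad\text{and}\qquad(36Y)^{2r}\leq(\log X)^{4r}\leq X^{4/5}.
\]
Summing the bound of Lemma~\ref{Sieve} over the $T$ choices of $j_0$, we find that there are $O(X^{4/5+2\eta}\log X)$ possibilities for $w$, and hence for $\alpha=Q(w)$. This proves the proposition, because $\eta$ may be taken arbitrarily small.\qed

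\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{Sparse}}

By Lemma~\ref{Growth}, there are $O(X^{1/3}\log X)$ pairs $(p,m)$, with $m=3$ or $m\geq5$, for which $0<|\tau(p^m)|\leq X$. By (\ref{Quartic}) and Proposition~\ref{QuarticCount}, the exponent $m=4$ contributes $O_\eps(X^{4/5+\eps})$ values.\qed

\subsection{Proof of Theorem~\ref{Rough}}

We may assume that $\eps<1/5$. Let $\alpha$ be an obstructed value of $\tau$ with no odd prime factor $\leq z$. By Lemma~\ref{Cubefree}, it is divisible by some $\beta\in\cB$. Since $4\nmid\alpha$, Lemma~\ref{AtLeast3} shows that $\beta$ has an odd prime factor. Hence $|\beta|>z$.

Each $\beta$ has at most $2X/|\beta|$ non-zero multiples in $[-X,X]$. By Theorem~\ref{Sparse}, the number of such $\alpha\in[-X,X]$ is at most
\[
2X\sum_{\substack{\beta\in\cB\\|\beta|>z}}\frac1{|\beta|}\ \ll_\eps\ X\sum_{i\geq0}\frac{(2^{i+1}z)^{4/5+\eps}}{2^iz}\ \ll_\eps\ Xz^{-1/5+\eps}.
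\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{Main}}

Fix $z\geq23$. The integers $\alpha\equiv5\pmod6$ with no odd prime factor $\leq z$ have natural density
\[
\frac16\prod_{5\leq\ell\leq z}\left(1-\frac1\ell\right)\gg\frac1{\log z},
\]
by Mertens' Theorem. The integers $\alpha\equiv10\pmod{12}$ with no odd prime factor $\leq z$ have half this density. All of these integers are obstructed. By Theorem~\ref{Rough}, those that are values of $\tau$ have upper density $O(z^{-1/6})$, with an absolute implied constant. The theorem follows on taking $z$ sufficiently large.

Finally, three quarters of the reduced residue classes modulo $138=2\cdot3\cdot23$ are obstructed. The same argument therefore proves the assertion made after Theorem~\ref{Rough}.\qed

\subsection{Proof of Theorem~\ref{Primes}}

Suppose that $|\tau(n)|$ is an odd prime. By Theorem~\ref{Basic} (1), (3) and (4), we have $n=p^m$, where $p$ is an odd prime and $m$ is even. Either $m=2$ or $\tau(n)\in\cB$, and so (1) follows from Theorem~\ref{Sparse}.

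To prove (2), we determine the residue classes that can contain $\alpha=\tau(p^2)$. The use of the modulus $23$ for this purpose is taken from \cite{Xiong}, and congruences were used in a similar way for individual values in \cite{BCO,DJ}. Discarding finitely many values, we may assume that $p\neq5$ and that $\alpha$ is coprime to $3\cdot5\cdot23\cdot691$.

By (\ref{SmallPowers}), we have $\alpha\equiv1\pmod3$ and $\alpha\equiv1,3\pmod{23}$. Next, (\ref{Congruences}) gives
\[
\alpha\equiv1+p^2+p^{11}\pmod{25}.
\]
For $p\equiv1,2,3,4\pmod5$, this is $3,3,2,1$ modulo $5$, respectively. The derivative of $1+t^2+t^{11}$ vanishes modulo $5$ at $t=3$, and so $p\equiv3\pmod5$ forces $\alpha\equiv1+3^2+3^{11}\equiv7\pmod{25}$. Hence $\alpha$ lies in one of $11$ of the $20$ reduced classes modulo $25$. Lastly, (\ref{Congruences}) gives
\[
4\alpha-3\equiv(2p^{11}+1)^2\pmod{691}.
\]
There are $346$ classes $\alpha$ for which $4\alpha-3$ is a square. The class $0$ is among them, because $691\equiv1\pmod3$. This leaves $345$ of the $690$ reduced classes.

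Altogether, $\alpha$ is confined to a proportion
\[
\frac12\cdot\frac2{22}\cdot\frac{11}{20}\cdot\frac{345}{690}=\frac1{80}
\]
of the reduced classes modulo $3\cdot23\cdot25\cdot691$. Now (2) follows from (1) and the Prime Number Theorem for arithmetic progressions.

We turn to (3). Suppose that $\tau(n)=\alpha\in\{461,-599\}$, and put $\ell:=|\alpha|$. By \cite[\S3]{BCO}, we have $n=p^{d-1}$, where $p$ and $d$ are odd primes and $p\nmid\tau(p)$. Thus $\alpha$ is the $d$th term of the Lucas sequence attached to $(\omega_p,\overline\omega_p)$, and $d$ is the least index of a term divisible by $\ell$. By the classical law of apparition (see \cite[\S3]{BGPS}), either $d\mid\ell^2-1$, or else $d=\ell$ and $\ell\mid(\omega_p-\overline\omega_p)^2$. In the second case the $d$th term has no primitive prime divisor. Bilu, Hanrot and Voutier \cite{BHV} proved that this never happens for $d>30$. Therefore, we have
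\[
d\in\{3,5,7,11,23\}\ \text{ if }\alpha=461,\qquad\text{and}\qquad d\in\{3,5,13,23\}\ \text{ if }\alpha=-599.
\]

By (\ref{Congruences}), $\tau(p^{d-1})$ is congruent modulo $7$ to a square or to $d$ times a square. Both values of $\alpha$ are non-residues modulo $7$, and so $d\in\{3,5,13\}$. If $\alpha=461\equiv2\pmod3$, then (\ref{Congruences}) forces $p\equiv1$ and $d\equiv2\pmod3$. Hence $d=5$ and $p\neq23$. Since $461\equiv1\pmod{23}$, it follows from (\ref{Mod23}) that $23\mid\tau(p)$. If $\alpha=-599\equiv-1\pmod{23}$, then (\ref{Mod23}) forces $d=5$ and $\tau(p)\equiv-1\pmod{23}$.

In both cases, then, $Q(U,V)=\alpha$ with $(U,V)=(\tau(p)^2,p^{11})$. The element $U-\lambda V$ generates one of the two conjugate primes above $\ell$ in $\Z[\lambda]$, which is the ring of integers of $\Q(\sqrt5)$. Exchanging $U$ and $V$ exchanges these primes, and the units of norm $1$ are the numbers $\pm\lambda^j$. So if $Q(G_1,G_0)=\alpha$, and $G_{j+1}=3G_j-G_{j-1}$ for all $j\in\Z$, then $U=\pm G_j$ for some $j$.

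For $\alpha=461$ we take $(G_0,G_1)=(1,23)$. The terms $G_0,\dots,G_{11}$ are
\[
1,\ 0,\ 22,\ 20,\ 15,\ 2,\ 14,\ 17,\ 14,\ 2,\ 15,\ 20\pmod{23},
\]
and $G_{j+12}\equiv-G_j\pmod{23}$. Hence $23\mid G_j$ only if $j\equiv1\pmod{12}$. On the other hand, $G_j$ is even only if $j\equiv2\pmod3$. This is a contradiction, because $46\mid U$.

For $\alpha=-599$ we take $(G_0,G_1)=(24,25)$. Since $Q(G_{j+1},G_j)<0$, consecutive terms have the same sign. All terms are therefore positive, and so $U=G_j$. The terms $G_0,\dots,G_{11}$ are
\[
1,\ 2,\ 5,\ 13,\ 11,\ 20,\ 3,\ 12,\ 10,\ 18,\ 21,\ 22\pmod{23},
\]
and again $G_{j+12}\equiv-G_j\pmod{23}$. As $U\equiv1\pmod{23}$, we find that $j\equiv0,-1\pmod{24}$. Modulo $7$ the sequence has period $8$, with terms $3,4,2,2,4,3,5,5$. Hence $U\equiv3,5\pmod7$, which is impossible for a square.\qed

\subsection{The remaining exponent}\label{Remaining}

We close by recording what would suffice for density one. Suppose that, for some $\delta>0$, there are only $O(X^{1-\delta})$ integers of the form $\tau(p^2)$ in $[-X,X]$. This is known under the $abc$ Conjecture \cite{ABC}, but we have not been able to prove it unconditionally. By Theorem~\ref{Primes} (1), it would imply that almost all primes are omitted.

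It would also imply that almost all odd integers are omitted. Indeed, let $\mathcal S$ be the set of values $\tau(p^{2m})$, with $p$ an odd prime and $m\geq1$. Its elements have absolute value at least $3$, and Theorem~\ref{Sparse} would give $\sum_{\beta\in\mathcal S}1/|\beta|<\infty$. Every odd value of $\tau$ is a product of elements of $\mathcal S$. The sum of $1/|\alpha|$ over the odd values $\alpha$ would then be at most $\prod_{\beta\in\mathcal S}(1-1/|\beta|)^{-1}<\infty$, and so these values would have density zero.

\end{document}
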